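\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\W}{\mathsf{W}}
\newcommand{\Cof}{\mathsf{C}}
\newcommand{\Fib}{\mathsf{F}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Loc}{\mathrm{Loc}}

\title{Bousfield localisations and finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which model structures on a finite lattice can be obtained from the trivial one by left and right Bousfield localisations, and how many localisations are required. In particular, we show that all model structures arise in this way if and only if the lattice is a horizontal sum of chains. For a total order we count the model structures by the number of localisations that they need, and find the Kolmogorov distribution in the limit. We further show that on large Boolean lattices and square grids almost no model structure comes from the trivial one.
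\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{C}$ be a complete and cocomplete category. It always carries the \emph{trivial} model structure, whose weak equivalences are the isomorphisms. There are two standard ways of making a new model structure from an old one. A \emph{left Bousfield localisation} enlarges the weak equivalences and keeps the cofibrations, while a \emph{right Bousfield localisation} enlarges the weak equivalences and keeps the fibrations. We call a model structure \emph{reachable} if a finite sequence of these operations produces it from the trivial one.

We now take $\mathcal{C}$ to be a finite lattice. Here the acyclic fibrations form a \emph{transfer system}, the same kind of object that classifies $N_\infty$-operads in equivariant homotopy theory~\cite{BBR,FOOQW}, and reachability becomes a combinatorial matter.

Balchin, Ormsby, Osorno and Roitzheim~\cite[Theorem 5.12]{BOOR} proved that every model structure on the total order $[n]=\{0<1<\dots<n\}$ is reachable, and that two localisations are not always enough. Every model structure on $[1]\times[1]$ is also reachable, but this fails for $[2]\times[1]$, see Carnero Bravo et al.~\cite[\S 4]{CGMNRT}. Salch and Singh~\cite{SS} calculated all localisations between model structures on the Boolean lattice of rank three, and found a disconnected graph. Most recently, Mart\'inez Alberga and Roitzheim~\cite{MR} proved that every model structure on the pentagon $N_5$ is reachable. These results leave open which lattices have only reachable model structures, and which model structures are reachable on the remaining lattices. We answer both questions.

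After reviewing the necessary background in Section~\ref{sec:review}, we work backwards from a given model structure in Section~\ref{sec:undo}. There is a best way of undoing a left localisation, and likewise a right one. Alternating between the two leads to a model structure which we call the \emph{core}. Our first main result, Theorem~\ref{thm:core}, says that two model structures are joined by a zigzag of localisations exactly when their cores agree, and that the alternating process finds a shortest sequence of localisations starting at the core. In particular, a model structure is reachable if and only if its core is trivial.

In Section~\ref{sec:chain} we apply this to $[n]$. Using the decomposition of transfer systems due to Balchin, Barnes and Roitzheim~\cite{BBR}, we obtain a closed formula for the number of model structures given by $k$ alternating localisations. It follows that a typical model structure on $[n]$ needs on the order of $\sqrt n$ localisations, and that the limit law is the Kolmogorov distribution.

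Total orders turn out to be quite exceptional. Our second main result, Theorem~\ref{thm:class} in Section~\ref{sec:general}, says that all model structures on a finite lattice are reachable if and only if the lattice is a \emph{horizontal sum of chains}, that is, a collection of total orders glued at their top and bottom elements. This accounts for all of the lattices mentioned above. We finish by showing that the reachability of an individual model structure cannot be tested on boundedly many objects at a time, and that the proportion of reachable model structures on $[m]^d$, for $d\geqslant 2$, tends to zero as the lattice grows.

\section{A short review of model structures on lattices}\label{sec:review}

Throughout, $L$ is a finite lattice with least element $\bot$ and greatest element $\top$. We regard it as a category with an arrow $x\to y$ whenever $x\leqslant y$. The pullbacks of $x\to y$ are the arrows $x\wedge z\to z$ for $z\leqslant y$, and its pushouts are the arrows $z\to y\vee z$ for $z\geqslant x$. Its \emph{factors} are the arrows $x'\to y'$ with $x\leqslant x'\leqslant y'\leqslant y$. An arrow is \emph{short} if it is a covering relation. All subcategories are assumed to contain the set $\Id$ of all identity arrows.

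\begin{defn}
A subcategory of $L$ is
\begin{enumerate}
\item a \emph{transfer system} if it is closed under pullbacks,
\item a \emph{cotransfer system} if it is closed under pushouts,
\item \emph{decomposable} if it is closed under factors.
\end{enumerate}
A decomposable transfer system is called \emph{saturated}.
\end{defn}

An arrow $a\to b$ \emph{lifts against} $x\to y$ if $a\leqslant x$ and $b\leqslant y$ together imply $b\leqslant x$. Only identities lift against themselves. For a set of arrows $S$, we write $S^\boxslash$ for the arrows against which every member of $S$ lifts, and ${}^\boxslash S$ for the arrows which lift against every member of $S$. The former is always a transfer system and the latter a cotransfer system.

A model structure $M$ consists of cofibrations $\Cof$, weak equivalences $\W$ and fibrations $\Fib$ such that $\W$ has the two-out-of-three property, and $(\AC,\Fib)$ and $(\Cof,\AF)$ are weak factorisation systems. Here $\AC=\Cof\cap\W$ and $\AF=\Fib\cap\W$. We add a subscript $M$ where necessary. We say that $M$ is \emph{trivial} if $\W=\Id$, and \emph{contractible} if every arrow is in $\W$. Contractible model structures are thus the same as weak factorisation systems. Passing to $L^{op}$ exchanges cofibrations with fibrations, and we refer to this as \emph{duality}.

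We shall need the following two results.

\begin{prop}[{\cite[Theorem 4.13]{FOOQW}}]\label{prop:wfs}
The weak factorisation systems on $L$ are the pairs $({}^\boxslash T,T)$ with $T$ a transfer system. Dually, they are the pairs $(K,K^\boxslash)$ with $K$ a cotransfer system.
\end{prop}

\begin{prop}[{\cite[Proposition 1.8]{DZ}}]\label{prop:dec}
The weak equivalences of a model structure on $L$ are decomposable.
\end{prop}

Model structures on $L$ are described in terms of $\W$ and $\AF$ by Mazur et al.~\cite{MORSVZ}. For us it is more convenient to treat the two acyclic classes symmetrically.

\begin{lemma}\label{lem:pairs}
Sending $M$ to $(\AC,\AF)$ is a bijection from the model structures on $L$ to the pairs $(K,T)$ such that
\begin{enumerate}
\item $K$ is a cotransfer system, $T$ is a transfer system and $K\cap T=\Id$,
\item the set $T\circ K$ of composites $t\circ k$, with $k\in K$ and $t\in T$, is a decomposable subcategory.
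\end{enumerate}
Under this bijection $\W=T\circ K$.
\end{lemma}

\begin{proof}
In a model structure we have $\W=\AF\circ\AC$, $\Cof={}^\boxslash\AF$ and $\Fib=\AC^\boxslash$. Hence the pair determines $M$, and it satisfies the conditions by Propositions~\ref{prop:wfs} and~\ref{prop:dec}.

Conversely, given $(K,T)$, put $\W=T\circ K$, $\Cof={}^\boxslash T$ and $\Fib=K^\boxslash$. A decomposable subcategory has the two-out-of-three property, so by Proposition~\ref{prop:wfs} and duality it is enough to check that $\Cof\cap\W=K$. Take $a\to b$ in $K$ and $x\to y$ in $T$ with $a\leqslant x$ and $b\leqslant y$. The arrow $x\to x\vee b$ is a pushout of the first and a pullback of the second, so it is an identity. Therefore $K\subseteq\Cof\cap\W$. If $f=t\circ k$ lies in $\Cof\cap\W$, then $t$ is a pushout of $f$. It follows that $t\in\Cof\cap T=\Id$, and so $f\in K$.
\end{proof}

The connected components of $\W$ partition $L$ into \emph{weak equivalence classes}.

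\begin{lemma}\label{lem:classes}
An arrow is a weak equivalence if and only if its source and target lie in the same weak equivalence class.
\end{lemma}

\begin{proof}
Each set of morphisms in the homotopy category is a quotient of a set of morphisms in $L$, and the weak equivalences are exactly the arrows which become invertible there~\cite[Theorem 1.2.10]{Hovey}. The homotopy category thus has at most one morphism from any object to any other, and so every morphism between isomorphic objects is invertible.
\end{proof}

\begin{defn}
A model structure $M$ is a \emph{left localisation} of $N$ if $\Cof_M=\Cof_N$ and $\W_N\subseteq\W_M$. It is a \emph{right localisation} of $N$ if $\Fib_M=\Fib_N$ and $\W_N\subseteq\W_M$. We allow $M=N$.

The directed graph $\Loc(L)$ has the model structures on $L$ as vertices, and an edge from $N$ to $M\neq N$ whenever $M$ is a left or right localisation of $N$. We say that $M$ is \emph{reachable} if there is a directed path from the trivial model structure to $M$.
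\end{defn}

\section{Undoing a localisation}\label{sec:undo}

We write $N\preccurlyeq M$ if $\AC_N\subseteq\AC_M$ and $\AF_N\subseteq\AF_M$. This is a partial order by Lemma~\ref{lem:pairs}. As $\Cof$ and $\AF$ determine each other, $M$ is a left localisation of $N$ exactly when $N\preccurlyeq M$ and $\AF_N=\AF_M$. Dually, it is a right localisation of $N$ exactly when $N\preccurlyeq M$ and $\AC_N=\AC_M$. Let us see how this restricts the history of a small model structure.

\begin{example}\label{ex:three}
Consider the contractible model structure $M$ on $[3]$ whose non-identity acyclic arrows are
\[
\AF\colon\quad 0\to1,\ \ 0\to2,\ \ 0\to3,\ \ 1\to2,\qquad\qquad \AC\colon\quad 1\to3,\ \ 2\to3 .
\]
If $M$ is a left localisation of $N$, then $0\to 3$ lies in $\W_N$, and decomposability forces $N=M$. If $M$ is a right localisation of $N$, then we only need to keep $1\to3$ and its factors. Having done so, we may undo a left localisation and keep only $1\to 2$. This last model structure is a right localisation of the trivial one, so $M$ is reached in three steps.
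\end{example}

At each stage we kept as little as possible. We shall show that this strategy is optimal on every lattice.

\subsection{Two operations on model structures}

\begin{defn}
A decomposable subcategory $V\subseteq\W_M$ is \emph{$M$-closed} if $V\cap\AC_M$ is closed under pushouts and $V\cap\AF_M$ is closed under pullbacks. For $S\subseteq\W_M$, we write $\langle S\rangle_M$ for the smallest $M$-closed subcategory containing $S$.
\end{defn}

The subcategory $\langle S\rangle_M$ exists because $\W_M$ is $M$-closed, as is any intersection of $M$-closed subcategories. It is computed by repeatedly adding composites, factors, pushouts of acyclic cofibrations and pullbacks of acyclic fibrations. A similar closure process is used in~\cite[\S 2]{CGMNRT} to construct localisations.

\begin{prop}\label{prop:closed}
Sending $N$ to $\W_N$ is an isomorphism from the poset of model structures $N\preccurlyeq M$ to the poset of $M$-closed subcategories. Its inverse is given by
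\[
\AC_N=\W_N\cap\AC_M,\qquad \AF_N=\W_N\cap\AF_M .
\]
Moreover, $\langle S\rangle_N=\langle S\rangle_M$ for all $S\subseteq\W_N$.
\end{prop}

\begin{proof}
Let $N\preccurlyeq M$ and $f\in\W_N\cap\AC_M$. Write $f=t\circ k$ with $k\in\AC_N$ and $t\in\AF_N$. Since $t$ is a pushout of $f$, it lies in $\AC_M\cap\AF_M=\Id$, and hence $f\in\AC_N$. This gives the first formula, and the second is dual. In particular $\W_N$ is $M$-closed and determines $N$.

Now let $V$ be $M$-closed, and put $K=V\cap\AC_M$ and $T=V\cap\AF_M$. Every arrow of $V$ is a composite $t\circ k$ with $k\in\AC_M$ and $t\in\AF_M$, and both factors lie in $V$. Thus $T\circ K=V$, and Lemma~\ref{lem:pairs} provides $N\preccurlyeq M$ with $\W_N=V$. Both assignments preserve the order. Finally, the two formulae show that a subcategory of $\W_N$ is $N$-closed if and only if it is $M$-closed.
\end{proof}

\begin{remark}
Localisations are often taken at one arrow at a time. This gives the same notion of reachability. Indeed, let $\overline N$ be the contractible model structure with the same cofibrations as $N$. The left localisations of $N$ correspond to the $\overline N$-closed subcategories containing $\W_N$, and the left localisation at $f$ corresponds to $\langle\W_N\cup\{f\}\rangle_{\overline N}$. Any left localisation is therefore obtained by adding its weak equivalences one by one, and dually. When we count steps, an arbitrary left or right localisation counts as one step, as in~\cite{SS}.
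\end{remark}

\begin{defn}
We let $\ell M\preccurlyeq M$ and $rM\preccurlyeq M$ be the model structures with
\[
\W_{\ell M}=\langle\AF_M\rangle_M,\qquad \W_{rM}=\langle\AC_M\rangle_M .
\]
We say that $M$ is \emph{rigid} if $\ell M=M=rM$.
\end{defn}

The idea of making the weak equivalences as small as the cofibrations permit is that of the left-determined model structures of Rosick\'y and Tholen~\cite{RT}. What matters here is the second part of the following lemma, which lets us alternate the two operations.

\begin{lemma}\label{lem:mono}
The operation $\ell$ has the following properties, and dually for $r$.
\begin{enumerate}
\item $M$ is a left localisation of $N$ if and only if $\ell M\preccurlyeq N\preccurlyeq M$.
\item If $N\preccurlyeq M$, then $\ell N\preccurlyeq\ell M$.
\item $\ell\ell M=\ell M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\preccurlyeq M$. By Proposition~\ref{prop:closed}, we have $\AF_N=\AF_M$ exactly when $\W_N$ contains $\AF_M$, which proves (1). The same proposition gives $\langle\AF_N\rangle_N=\langle\AF_N\rangle_M\subseteq\langle\AF_M\rangle_M$, with equality if $\AF_N=\AF_M$. This proves (2) and (3).
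\end{proof}

By (1), the rigid model structures are the sources of $\Loc(L)$, that is, the vertices with no incoming edge.

\subsection{The core of a model structure}

Consider the two descending sequences
\[
M\succcurlyeq \ell M\succcurlyeq r\ell M\succcurlyeq\ell r\ell M\succcurlyeq\cdots
\qquad\text{and}\qquad
M\succcurlyeq rM\succcurlyeq \ell rM\succcurlyeq r\ell rM\succcurlyeq\cdots .
\]
If any step other than the first changes nothing, then by Lemma~\ref{lem:mono}(3) we have arrived at a rigid model structure. A step which changes something increases the number of weak equivalence classes, by Lemma~\ref{lem:classes}. Both sequences therefore become rigid, and hence constant, within $|L|$ steps. We write $\lambda(M)$ and $\rho(M)$ for the least number of steps after which the first and second sequence, respectively, is rigid.

If $N\preccurlyeq M$ is rigid, then Lemma~\ref{lem:mono}(2) shows that $N$ lies below every term of both sequences. So the two sequences end at the same model structure, namely the greatest rigid model structure below $M$. We call it the \emph{core} of $M$, and denote it by $\kappa M$.

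\begin{thm}\label{thm:core}
Let $L$ be a finite lattice and $M$ a model structure on $L$.
\begin{enumerate}
\item A model structure $N$ lies in the same connected component of $\Loc(L)$ as $M$ if and only if $\kappa N=\kappa M$.
\item The core $\kappa M$ is the only source of this component, and there is a directed path from $\kappa M$ to $M$.
\item We have $\lambda(M)\leqslant k$ if and only if $M$ is obtained from $\kappa M$ by $k$ localisations which alternate between left and right and end with a left localisation. The dual statement holds for $\rho(M)$.
\item The shortest directed path from $\kappa M$ to $M$ has length $\min\{\lambda(M),\rho(M)\}$, and $|\lambda(M)-\rho(M)|\leqslant1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $M$ is a left localisation of $N$. Then $\kappa M\preccurlyeq\ell M\preccurlyeq N$, so $\kappa M\preccurlyeq\kappa N$. Also $\kappa N\preccurlyeq N\preccurlyeq M$, so $\kappa N\preccurlyeq\kappa M$. Together with the dual argument, this shows that the core is constant on connected components. Reading either of the two sequences backwards, and omitting repetitions, gives a directed path from $\kappa M$ to $M$. Since a source is its own core, (1) and (2) follow.

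If $\lambda(M)\leqslant k$, then the first $k$ steps of the first sequence, read backwards, are the localisations required in (3). Conversely, let $M=M_0,M_1,\dots,M_k=\kappa M$ be such that $M_{i-1}$ is a left localisation of $M_i$ for odd $i$, and a right localisation of $M_i$ for even $i$. Write $P_0,P_1,P_2,\dots$ for $M,\ell M,r\ell M,\dots$. We claim that $P_i\preccurlyeq M_i$. This is clear for $i=0$. For odd $i$, induction and Lemma~\ref{lem:mono} give
\[
P_i=\ell P_{i-1}\preccurlyeq\ell M_{i-1}\preccurlyeq M_i ,
\]
and the case of even $i$ is dual. Hence $\kappa M\preccurlyeq P_k\preccurlyeq M_k=\kappa M$, and so $\lambda(M)\leqslant k$.

Two consecutive localisations on the same side combine to a single one, so a shortest path alternates. Also, an alternating sequence may be extended by a localisation which changes nothing. Thus (4) follows from (3).
\end{proof}

\begin{cor}\label{cor:criterion}
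The following are equivalent for a model structure $M$ on a finite lattice.
\begin{enumerate}
\item $M$ is reachable.
\item $M$ is joined to the trivial model structure by a zigzag of localisations.
\item The core of $M$ is trivial.
\item There are no non-empty sets $A\subseteq\AC_M\setminus\Id$ and $B\subseteq\AF_M\setminus\Id$ with $\langle A\rangle_M=\langle B\rangle_M$.
\end{enumerate}
These conditions can be tested, and a shortest sequence of localisations found, in time polynomial in $|L|$.
\end{cor}

\begin{proof}
The trivial model structure is rigid, so the first three conditions are equivalent by Theorem~\ref{thm:core}. Given $A$ and $B$ as in (4), the model structure $N\preccurlyeq M$ with $\W_N=\langle A\rangle_M$ is non-trivial. It is rigid, because $A\subseteq\AC_N$ and $B\subseteq\AF_N$, and so $\kappa M$ is non-trivial. Conversely, if $\kappa M$ is non-trivial, then we may take $A=\AC_{\kappa M}\setminus\Id$ and $B=\AF_{\kappa M}\setminus\Id$. For the last statement, each of the two sequences requires $O(|L|)$ closures, and each closure adds at most $|L|^2$ arrows.
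\end{proof}

It was observed in~\cite[\S 4]{CGMNRT} that the unreachable model structures on $[2]\times[1]$ never have saturated acyclic fibrations. This holds for all lattices, for a simple reason.

\begin{cor}
A model structure $M$ is a left localisation of a right localisation of the trivial model structure if and only if $\AF_M$ is saturated.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:core}, the condition is that $r\ell M$ is trivial. This says that $\AC_{\ell M}=\Id$, or equivalently that $\langle\AF_M\rangle_M=\AF_M$. The transfer system $\AF_M$ is $M$-closed exactly when it is decomposable.
\end{proof}

\section{The case \texorpdfstring{$L=[n]$}{L=[n]}}\label{sec:chain}

There are $\binom{2n+1}{n}$ model structures on $[n]$, all of which are reachable~\cite{BOOR}. We shall now sort them by the number of localisations that they require.

\begin{example}
On $[1]$ there are three model structures. The trivial one has $\lambda=0$. If $0\to1$ is an acyclic cofibration, then $\lambda=1$, and if it is an acyclic fibration, then $\lambda=2$. The model structure of Example~\ref{ex:three} has $\lambda=4$ and $\rho=3$, so the sequence found there is as short as possible.
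\end{example}

\subsection{A recollection of two decompositions}

In a total order, every non-identity pushout or pullback of an arrow is one of its factors. By Lemma~\ref{lem:pairs}, we may therefore place model structures $X$ and $Y$ on two total orders side by side, adding no further weak equivalences. We denote the result by $X\sqcup Y$. Every model structure on $[n]$ is uniquely of the form $X_1\sqcup\dots\sqcup X_j$ with each $X_i$ a contractible model structure on a non-empty total order, see~\cite[\S 3]{BOOR}.

To decompose the contractible pieces, we allow the empty total order, which carries a single contractible structure $\emptyset$ with $\ell\emptyset=r\emptyset=\emptyset$ and $\lambda(\emptyset)=\rho(\emptyset)=0$. Let $X$ and $Y$ be contractible model structures on $\{0,\dots,v-1\}$ and $\{v+1,\dots,n\}$. We define $X\odot Y$ on $[n]$ by
\begin{align*}
\AF_{X\odot Y}&=\AF_X\cup\AF_Y\cup\{v\to y\mid y\geqslant v\},\\
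\AC_{X\odot Y}&=\AC_X\cup\AC_Y\cup\{x\to v\mid x\leqslant v\}.
\end{align*}
Every arrow lies in $X$, lies in $Y$, or factors through $v$, so Lemma~\ref{lem:pairs} shows that this is a contractible model structure. On acyclic fibrations, $\odot$ is the operation of Balchin, Barnes and Roitzheim. They prove that every transfer system on $[n]$ arises in this way from a unique $v$ and a unique pair of transfer systems~\cite[\S 3]{BBR}. By Proposition~\ref{prop:wfs}, every contractible model structure on $[n]$ is uniquely of the form $X\odot Y$.

\subsection{Computing the number of localisations}

The operations $\ell$ and $r$ interact well with both decompositions.

\begin{lemma}\label{lem:odot}
We have $\lambda(X\sqcup Y)=\max\{\lambda(X),\lambda(Y)\}$. If $X$ and $Y$ are contractible, then
\begin{enumerate}
\item $\lambda(X\odot Y)\leqslant 1$ if and only if $\lambda(X)\leqslant1$ and $Y=\emptyset$,
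\item for $k\geqslant2$, $\lambda(X\odot Y)\leqslant k$ if and only if $\lambda(X)\leqslant k$ and $\rho(Y)\leqslant k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a total order, every decomposable subcategory of $\W_M$ is $M$-closed. Hence the short arrows in $\W_{\ell M}$ are just the short factors of acyclic fibrations, and dually for $rM$. It follows that $\ell$ and $r$ commute with $\sqcup$, which gives the first claim.

In $X\odot Y$, every short arrow above $v$ is a factor of the acyclic fibration $v\to n$, whereas no acyclic fibration has $v-1\to v$ as a factor. This and the dual observation give
\[
\ell(X\odot Y)=\ell X\sqcup(\emptyset\odot Y),\qquad r(X\odot Y)=(X\odot\emptyset)\sqcup rY .
\]
For $k\geqslant1$, the first formula shows that $\lambda(X\odot Y)\leqslant k$ if and only if $\lambda(X)\leqslant k$ and $\rho(\emptyset\odot Y)\leqslant k-1$. When $k=1$, the last condition says that $\emptyset\odot Y$ is trivial, that is, $Y=\emptyset$. When $k\geqslant2$, the second formula turns it into $\lambda(rY)\leqslant k-2$, which is equivalent to $\rho(Y)\leqslant k-1$.
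\end{proof}

\begin{thm}\label{thm:count}
Let $k\geqslant1$. The number of model structures on $[n]$ which are obtained from the trivial one by $k$ alternating localisations, ending with a left localisation, is
\[
\frac12\sum_{j\in\mathbb{Z}}(-1)^j\binom{2n+2}{\,n+1+j(k+1)\,}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:core}, we have to count the model structures with $\lambda\leqslant k$. For $k\geqslant1$, let $a_k(t)$ be the generating function of the contractible model structures with $\lambda\leqslant k$, including $\emptyset$, where $t$ marks the number of objects. By duality we obtain the same series if we use $\rho$. Setting $a_0(t)=1$, Lemma~\ref{lem:odot} gives
\[
a_k(t)=1+t\,a_k(t)\,a_{k-1}(t)\qquad\text{for }k\geqslant1 .
\]
This is the first-return recurrence for Dyck paths of height at most $k$, counted by half their length, compare~\cite{dBKR}. So $a_k(t)$ is also the generating function of these paths.

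By Lemma~\ref{lem:odot} again, the number that we want is the coefficient of $t^{n+1}$ in $\sum_{j\geqslant1}(a_k(t)-1)^j$. It counts sequences of non-empty Dyck paths of height at most $k$ and total length $2n+2$. Reflect every second path of such a sequence in the horizontal axis, and concatenate. This is a bijection onto the walks from $0$ to $0$ with $2n+2$ steps $\pm1$ which begin with $+1$ and stay in $[-k,k]$. The inverse cuts a walk wherever it changes sign.

By the reflection principle~\cite{GK}, the number of walks from $0$ to $0$ with $2m$ steps which stay in $[-k,k]$ is $\sum_j(-1)^j\binom{2m}{m+j(k+1)}$. For $m=n+1$, half of them begin with $+1$.
\end{proof}

\begin{example}
For $k=1$ and $k=2$ the theorem gives $2^n$ and $3^n$. The latter agrees with the count of two-step localisations in~\cite[\S 5]{BOOR}. For $k\geqslant n+1$ only the term $j=0$ remains, and we recover $\binom{2n+1}{n}$. On $[3]$, the values for $k=1,2,3,4$ are $8,27,34,35$.
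\end{example}

\subsection{The relation to the Kolmogorov distribution}

The walks in the last proof are those used by Gnedenko and Korolyuk~\cite{GK} to study the two-sample Kolmogorov--Smirnov test, and so we inherit the limit law of that test.

\begin{cor}
Let $D_n$ be the least number of localisations needed to reach a uniformly random model structure on $[n]$. Then for every $s>0$,
\[
\lim_{n\to\infty}\mathbb{P}\bigl(D_n\leqslant s\sqrt{2n}\bigr)=\sum_{j\in\mathbb{Z}}(-1)^je^{-2j^2s^2}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:core}(4) we have $\lambda-1\leqslant D_n\leqslant\lambda$. It is therefore enough to find the limit of $\mathbb{P}(\lambda\leqslant k)$ for integers $k=s\sqrt{2n}+O(1)$. By Theorem~\ref{thm:count}, this probability is
\[
\sum_{j\in\mathbb{Z}}(-1)^j\binom{2n+2}{n+1+j(k+1)}\Big/\binom{2n+2}{n+1}.
\]
For fixed $j$, the quotient tends to $e^{-2j^2s^2}$ by Stirling's formula. The terms alternate in sign and their absolute values decrease with $|j|$, so the sum lies between any two consecutive symmetric partial sums. We may thus pass to the limit term by term.
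\end{proof}

\section{Generalising to other lattices}\label{sec:general}

By Theorem~\ref{thm:core}, every model structure on $L$ is reachable precisely when the only rigid model structure is the trivial one. A non-trivial rigid model structure already appears when we put one extra element on top of a square.

\begin{example}\label{ex:kite}
Suppose that $L$ has incomparable elements $a$ and $b$ with $a\vee b\neq\top$. Put $u=a\wedge b$ and $v=a\vee b$, and consider the sets
\[
A=\{a\to\top,\ b\to v\},\qquad B=\{u\to\top,\ a\to v\}
\]
shown in Figure~\ref{fig:kite}. Each arrow of $A$ lifts against each arrow of $B$. Indeed, there are no squares to consider, since $a\not\leqslant u$, $\top\not\leqslant v$, $b\not\leqslant u$ and $b\not\leqslant a$. The contractible model structure $M$ with $\AF_M=A^\boxslash$ therefore has $A\subseteq\AC_M$ and $B\subseteq\AF_M$.

Both arrows of $A$ are factors of $u\to\top$, so $A\subseteq\langle B\rangle_M$. On the other hand, $\langle A\rangle_M$ contains the factors $a\to v$ and $v\to\top$ of $a\to\top$. The first of these is an acyclic fibration, so $\langle A\rangle_M$ contains its pullback $u\to b$, and hence the composite $u\to b\to v\to\top$. Thus $\langle A\rangle_M=\langle B\rangle_M$, and $M$ is not reachable by Corollary~\ref{cor:criterion}.
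\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\node (u) at (0,0) {$u$};
\node (a) at (-1.2,1) {$a$};
\node (b) at (1.2,1) {$b$};
\node (v) at (0,2) {$v$};
\node (t) at (0,3.2) {$\top$};
\draw[gray] (u) -- (a);
\draw[gray] (u) -- (b);
\draw[gray] (v) -- (t);
\draw[->,thick] (a) -- (v);
\draw[->,thick] (u) .. controls (2.8,0) and (2.8,3) .. (t);
\draw[->,thick,dashed] (b) -- (v);
\draw[->,thick,dashed] (a) to[bend left=25] (t);
\end{tikzpicture}
\caption{The acyclic cofibrations $A$ (dashed arrows) and the acyclic fibrations $B$ (solid arrows) generate each other.}\label{fig:kite}
\end{figure}

\subsection{The lattices on which everything is reachable}

We shall see that a lattice which avoids this example and its dual has no unreachable model structures at all.

\begin{defn}
A finite lattice is a \emph{horizontal sum of chains} if any two incomparable elements have meet $\bot$ and join $\top$. Equivalently, $L\setminus\{\bot,\top\}$ is a disjoint union of total orders with no relations between them.
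\end{defn}

Examples include $[n]$, $[1]\times[1]$ and $N_5$.

\begin{thm}\label{thm:class}
The following are equivalent for a finite lattice $L$.
\begin{enumerate}
\item Every model structure on $L$ is reachable.
\item The graph $\Loc(L)$ is connected.
\item Every contractible model structure on $L$ is reachable.
\item $L$ is a horizontal sum of chains.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Corollary~\ref{cor:criterion}, and (1) implies (3). Example~\ref{ex:kite} and its dual show that (3) implies (4).

Now let $L$ be a horizontal sum of chains, where we may assume that $\bot\neq\top$. Let $M$ be a rigid model structure on $L$. We have to show that $M$ is trivial. Let $V$ be the set of those arrows all of whose short factors are factors of acyclic fibrations. Then $V$ is closed under factors, and $\AF\subseteq V\subseteq\W$. We claim that $V=\W$, provided that
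\begin{itemize}
\item[(a)] $\bot\to\top$ is not a composite of two arrows of $V$, and
\item[(b)] $V$ contains no non-identity acyclic cofibration with source $\bot$.
\end{itemize}
Indeed, let $x\to y$ and $y\to z$ be in $V$. By (a), the interval $[x,z]$ is not all of $L$, and so it is totally ordered. Each short factor of $x\to z$ is then a factor of $x\to y$ or of $y\to z$. Hence $V$ is a subcategory. Next, let $x\to y$ be a non-identity arrow in $V\cap\AC$, and let $z\geqslant x$. By (b) we have $y\wedge z\geqslant x>\bot$, so $y$ and $z$ are comparable. The pushout $z\to y\vee z$ is thus an identity or a factor of $x\to y$, and lies in $V$. As $V\cap\AF=\AF$ is closed under pullbacks, $V$ is $M$-closed. Rigidity now gives $\W=\langle\AF\rangle_M\subseteq V$, as claimed.

We also make the following observation.
\begin{itemize}
\item[($*$)] If $\bot\to c$ is an acyclic cofibration, then no arrow $x\to y$ of $V$ has $c\not\leqslant x$ and $c\leqslant y$.
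\end{itemize}
If there were such an arrow, then one of its short factors would have the same property. So would any acyclic fibration having this short arrow as a factor, and $\bot\to c$ would not lift against it.

Suppose that $\bot\to c$ is an acyclic cofibration with $c\neq\bot$. Then ($*$) gives (a). It also gives (b), when applied to each acyclic cofibration with source $\bot$ in turn. Hence $V=\W$, which contradicts (b). We conclude that there is no non-identity acyclic cofibration with source $\bot$. Dually, there is no non-identity acyclic fibration with target $\top$.

It follows that $\bot\to\top$ is not in $\W=\AF\circ\AC$. So (a) and (b) do hold, and $V=\W$. In other words, every short weak equivalence is a factor of an acyclic fibration. Dually, it is a factor of an acyclic cofibration.

Finally, suppose that $M$ is not trivial. Choose a non-identity arrow $a\to b$ in $\AC\cup\AF$ which is not a factor of any other arrow in $\AC\cup\AF$. By duality we may assume that it lies in $\AC$. Take a short factor of the form $b'\to b$. This is a factor of some $x\to y$ in $\AF$, and the pullback $x\to b$ is a non-identity arrow of $\AF$. Since $a\vee x\leqslant b'<\top$, the elements $a$ and $x$ are comparable. If $a\leqslant x$, then $x\to b$ is a pushout of $a\to b$, contradicting $\AC\cap\AF=\Id$. If $x<a$, then $a\to b$ is a proper factor of $x\to b$, contradicting its choice. Therefore $M$ is trivial.
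\end{proof}

For a finite abelian group $G$, the transfer systems on the subgroup lattice $\mathrm{Sub}(G)$ classify the $N_\infty$-operads for $G$, see~\cite[\S 2]{BBR}. In this case the classification reads as follows.

\begin{cor}
Let $G$ be a finite abelian group. Every model structure on $\mathrm{Sub}(G)$ is reachable if and only if $G$ is cyclic of prime power order, or $G\cong C_p\times C_q$ for primes $p$ and $q$, not necessarily distinct.
\end{cor}

\begin{proof}
The subgroup lattices of the groups listed are horizontal sums of chains. If $G$ is not cyclic of prime power order, then it has two distinct subgroups of prime order. In a horizontal sum of chains these must generate $G$.
\end{proof}

\subsection{Reachability is not a local condition}

Theorem~\ref{thm:class} shows that five elements suffice to detect whether a lattice carries an unreachable model structure. One might hope that Corollary~\ref{cor:criterion} could similarly be replaced by finitely many forbidden configurations such as Figure~\ref{fig:kite}. This is not possible.

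\begin{prop}
For every $k\geqslant3$ there is an unreachable model structure $M$ on a finite lattice such that any $k-1$ objects lie in a sublattice on which $(\AC_M,\AF_M)$ restricts to a reachable model structure.
\end{prop}

\begin{proof}
Let $L$ consist of $\bot$, $\top$ and elements $x_i,y_i,u_i,v_i$ for $i\in\mathbb{Z}/k$, with the order generated by
\[
x_i<y_i<v_i,\qquad x_{i-1}<u_i<v_i .
\]
The elements below $v_i$ are $\bot,x_{i-1},x_i,y_i,u_i,v_i$. As $k\geqslant3$, two incomparable elements have at most one common lower bound other than $\bot$, so $L$ is a lattice. Put
\[
A_i=\{x_{i-1}\to y_{i-1},\ u_i\to\top,\ v_i\to\top\},\qquad
B_i=\{u_i\to v_i,\ \bot\to x_i,\ \bot\to y_i\}.
\]
Then $A_i$ is the set of non-identity pushouts of $x_{i-1}\to y_{i-1}$, and $B_i$ is the set of non-identity pullbacks of $u_i\to v_i$. Among all of these arrows, the only composable pairs are
\[
\bot\to x_i\to y_i\qquad\text{and}\qquad u_i\to v_i\to\top .
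\]
Their composites lie in $B_i$ and $A_i$ respectively, and these are the only non-trivial factorisations in $L$ of the arrows listed. It follows that $K=\Id\cup\bigcup_iA_i$ and $T=\Id\cup\bigcup_iB_i$ satisfy Lemma~\ref{lem:pairs}, with $T\circ K=K\cup T$. Let $M$ be the resulting model structure.

The arrow $u_i\to v_i$ is a factor of $u_i\to\top$, so $B_i\subseteq\langle A_i\rangle_M$. The arrow $x_i\to y_i$ is a factor of $\bot\to y_i$, so $A_{i+1}\subseteq\langle B_i\rangle_M$. Hence $\langle K\rangle_M=\langle T\rangle_M$, and $M$ is not reachable.

Any $k-1$ objects avoid some $y_i$, and by symmetry we may assume that they avoid $y_0=y_k$. This element has a single upper cover and a single lower cover, so its complement is a sublattice. By Lemma~\ref{lem:pairs}, the pair $(K,T)$ restricts to a model structure $M'$ on it. Delete the two arrows involving $y_0$ from the list
\[
A_1,\ B_1,\ A_2,\ B_2,\ \dots,\ A_k,\ B_k .
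\]
The description above of the pushouts, pullbacks, composites and factors shows that every final segment of the list, together with the identities, is $M'$-closed. Consecutive segments differ either only in acyclic cofibrations or only in acyclic fibrations. By Proposition~\ref{prop:closed}, they give a sequence of localisations from the trivial model structure to $M'$.
\end{proof}

\subsection{Counting reachable model structures}

Since every connected component of $\Loc(L)$ has a single source, the components cannot be very large. We compare their size with a lower bound for the number of transfer systems. This bound uses sets of arrows which lift against one another, an idea due to Luo and Rognerud~\cite[\S 10]{LR}.

\begin{thm}\label{thm:rare}
Let $L$ be a lattice with $n\geqslant2$ elements and $e$ non-identity arrows, whose longest chain has length $h$. Every connected component of $\Loc(L)$ has at most $n^{2n}$ vertices, whereas there are at least $2^{e/(2h)}$ contractible model structures on $L$.
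\end{thm}

\begin{proof}
By Theorem~\ref{thm:core}, every vertex of a component is the end of a directed path from its source. By Lemma~\ref{lem:classes}, such a path is determined by its strictly increasing sequence of partitions of $L$ into weak equivalence classes, together with a side for each step. Extend this sequence to one which starts at the partition of the source and merges two blocks at a time until only one block remains. There are at most $\prod_{j=2}^n\binom j2$ such extended sequences. The path is recovered by marking each of the at most $n-1$ later partitions as left, right or unused. Since $n!\leqslant 2^{1-n}n^n$, the number of paths is at most
\[
3^{n-1}\prod_{j=2}^n\binom j2=\Bigl(\frac32\Bigr)^{n-1}n!\,(n-1)!\leqslant n^{2n}.
\]

For the second claim, let $h(x)$ be the greatest length of a chain from $\bot$ to $x$. On non-identity arrows $x\to y$, the sum $h(x)+h(y)$ takes fewer than $2h$ values, so it is constant on a set $S$ of at least $e/(2h)$ such arrows. Distinct arrows $a\to b$ and $x\to y$ of $S$ cannot satisfy both $a\leqslant x$ and $b\leqslant y$, and so they lift against each other. Hence $A^\boxslash\cap S=S\setminus A$ for every $A\subseteq S$. The $2^{|S|}$ transfer systems $A^\boxslash$ are therefore distinct, and Proposition~\ref{prop:wfs} completes the proof.
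\end{proof}

\begin{cor}
Let $m\geqslant1$ and $d\geqslant2$. The proportion of model structures on $[m]^d$ which are reachable tends to zero as $m+d\to\infty$. The same is true of the proportion among contractible model structures.
\end{cor}

\begin{proof}
Here $n=(m+1)^d$, $h=dm$ and $e+n=\binom{m+2}{2}^d$. Therefore
\[
\frac{e/(2h)}{2n\log_2n}=\frac{\bigl(\frac{m+2}{2}\bigr)^d-1}{4d^2\,m\log_2(m+1)} .
\]
This tends to infinity, because $\bigl(\frac{m+2}{2}\bigr)^d\geqslant\bigl(\frac{m+2}{2}\bigr)^2\bigl(\frac32\bigr)^{d-2}$. Both claims now follow from Theorem~\ref{thm:rare}.
\end{proof}

\end{document}
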